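\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\RP}{\mathbf{RP}^2}
\newcommand{\diff}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\title{A Short Proof of Rigidity for Limits of Order Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the rigidity theorem of Goaoc, Hubard,
de~Joannis de~Verclos, Sereni and Volec: a planar probability measure that
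charges no line, and whose support contains a disc, is determined up to a
projective transformation by the order types of its random samples. The law
of large numbers reduces the theorem to a statement about two countable
point sets, and that statement reduces to the linearity of monotone additive
functions. The proof needs no compactness assumption, and it uses the
hypothesis on the support for only one of the two measures compared.
\end{abstract}

\section{Introduction}

The order type of a planar point set records which triples turn left and
which turn right. A finite set with no aligned triple can be perturbed freely
without changing this information. Goaoc, Hubard, de~Joannis de~Verclos,
Sereni and Volec~\cite{GHJSV}, who carried the theory of dense graph limits
over to order types, discovered that this freedom disappears when the finite
set is replaced by a sufficiently spread out measure. In this article we
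prove their theorem directly, without any tool from the theory of graph
limits.

\subsection{Order types and measures}

We begin by fixing the terminology.

\paragraph{Orientations and order types.}
For $x\in\R^2$, write $\hat x=(x,1)\in\R^3$. The \emph{orientation} of three
points is $\chi(x,y,z)=\sign\det(\hat x,\hat y,\hat z)$, and the points are
\emph{aligned} if it is~$0$. A set is in \emph{general position} if no three
distinct points of it are aligned. A map $\varphi\colon X\to\R^2$, where
$X\subseteq\R^2$, \emph{preserves orientations} if
$\chi(\varphi(x),\varphi(y),\varphi(z))=\chi(x,y,z)$ for all $x,y,z\in X$. An
\emph{order type} is a class of finite sets in general position modulo
orientation-preserving bijections.

\paragraph{Limits defined by measures.}
Let $\mu$ be a Borel probability measure on~$\R^2$ that \emph{charges no
line}, meaning that all lines have measure~$0$. For an order type~$\omega$ on
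$n$ points, $\ell_\mu(\omega)$ denotes the probability that $n$ independent
$\mu$-random points form a set of order type~$\omega$. The
function~$\ell_\mu$ is the \emph{limit of order types} realized by~$\mu$.
(Sampling cannot detect the total mass of a finite measure, which is why we
normalize it to~$1$.) We view~$\R^2$ as a subset of the projective
plane~$\RP$, so that measures on~$\R^2$ are also measures on the compact
metrizable space~$\RP$, on which projective transformations act as
homeomorphisms.

\subsection{Result and earlier work}

We prove the following form of the rigidity theorem.

\begin{theorem}\label{t:main}
Let $\mu_1$ and~$\mu_2$ be Borel probability measures on~$\R^2$ charging no
line, and assume that $\supp\mu_1$ has non-empty interior. If
$\ell_{\mu_1}=\ell_{\mu_2}$, then $\mu_2\circ f=\mu_1$ for some projective
transformation~$f$.
\end{theorem}

\noindent
This contains~\cite[Theorem~4]{GHJSV}, where both supports are assumed to be
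compact and to have non-empty interior. (That one non-empty interior suffices
is announced in the abstract of~\cite{GHJSV}, but the statement and the proof
given there use both.) Section~\ref{s:converse} identifies the
transformations~$f$ that occur. We do not address the
conjecture~\cite[Conjecture~5]{GHJSV} that a support of Hausdorff dimension
greater than~$1$ is enough.

\paragraph{The original proof.}
The argument of~\cite[Section~3.3]{GHJSV}, the only one we are aware of,
first extends the uniqueness theory of graphons to kernels in three
variables. This involves approximation by step functions, a sampling lemma,
the existence of optimal couplings, and isomorphism theorems for twin-free
and for pure kernels. A comparison of topologies then yields a homeomorphism
between the supports, and a recursive subdivision of a quadrilateral shows
that it is projective. We need neither kernels nor a homeomorphism between
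the supports. We match one infinite sample of~$\mu_1$ with one infinite
sample of~$\mu_2$, and we compute the matching map in coordinates.

\paragraph{Sources of the ideas.}
The use of two equidistributed sequences carrying the same data comes from
Vershik's proof~\cite{Ver04} of Gromov's reconstruction theorem for metric
measure spaces~\cite[pp.~117--123]{Gro99}; we replace distances by
orientations. Straightening three pencils of lines by logarithms is a
classical device of web geometry~\cite{BB38}. Characterizations of projective
maps by a few families of lines, or by functional equations, are also
classical: see Kasner~\cite{Kas03}, Prenowitz~\cite{Pre35}, and Acz\'el and
McKiernan~\cite{AM67}. In our setting the map is not known to be continuous,
and its domain contains no aligned triple. The results closest to this
geometric step (Proposition~\ref{p:dense}) are those of Ne\v{s}et\v{r}il and
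Valtr~\cite{NV94}, B\'ar\'any, P\'or and Valtr~\cite{BPV21}, and B\'ar\'any
and P\'or~\cite{BP23}, which approximate orientation-preserving maps of large
grids by affine or projective maps. Goaoc and Padrol~\cite{GP25} obtained a
related affine rigidity property for extensions of finite configurations.
None of these results is used below.

\section{The rigidity theorem}

In Section~\ref{s:reduction} we state two propositions, one probabilistic and
one geometric, and deduce Theorem~\ref{t:main} from them. They are proved in
Sections~\ref{s:typical} and~\ref{s:dense}.

\subsection{Reduction to point sets}\label{s:reduction}

Call a sequence $(a_n)_{n\ge1}$ of points of~$\R^2$ \emph{typical} for~$\mu$
if $\chi(a_i,a_j,a_k)\ne0$ whenever $i<j<k$, and
\begin{equation}\label{e:typical}
  \lim_{n\to\infty}\frac1n\sum_{i=1}^n h(a_i)=\int h\diff\mu
  \qquad\text{for every continuous } h\colon\RP\to\R.
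\end{equation}
The terms of such a sequence are pairwise distinct. Their closure contains
$\supp\mu$, as one sees by taking for~$h$ a bump function around a point of
the support. The \emph{chirotope} of a finite or infinite sequence~$(a_n)$ is
the family of signs $(\chi(a_i,a_j,a_k))_{i<j<k}$.

\begin{proposition}\label{p:typical}
If $\mu_1$ and~$\mu_2$ charge no line and $\ell_{\mu_1}=\ell_{\mu_2}$, then
some sequence typical for~$\mu_1$ and some sequence typical for~$\mu_2$ have
the same chirotope.
\end{proposition}

\begin{proposition}\label{p:dense}
Let $X\subset\R^2$ be a set in general position whose closure has non-empty
interior. Every map $\varphi\colon X\to\R^2$ that preserves orientations is
the restriction of a projective transformation.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $(a_n)$ and~$(b_n)$ be the two sequences given by
Proposition~\ref{p:typical}. The set $X=\{a_n : n\ge1\}$ is in general
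position, its closure contains $\supp\mu_1$, and the map $a_n\mapsto b_n$
preserves orientations. Proposition~\ref{p:dense} provides a projective
transformation~$f$ with $f(a_n)=b_n$ for all~$n$. For every continuous
$h\colon\RP\to\R$, Equation~\eqref{e:typical} gives
\[
  \int h\circ f\diff\mu_1=\lim_{n\to\infty}\frac1n\sum_{i=1}^n h(b_i)
  =\int h\diff\mu_2 .
\]
Hence $\mu_1\circ f^{-1}=\mu_2$, that is, $\mu_2\circ f=\mu_1$.
\end{proof}

\subsection{Typical sequences with a common chirotope}\label{s:typical}

We use the strong law of large numbers and \emph{inner regularity}: for a
Borel probability measure on a Polish space, the measure of a Borel set is
the supremum of the measures of its compact
subsets~\cite[Theorem~17.11]{Kec95}.

\begin{proof}[Proof of Proposition~\ref{p:typical}]
For $s\in\{1,2\}$, equip the Polish space $(\R^2)^{\N}$ with the product
measure $P_s=\mu_s^{\N}$. The sequences typical for~$\mu_s$ form a Borel
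set~$G_s$ with $P_s(G_s)=1$. Indeed, $\mu_s$ charges no line, hence no point,
so three independent points are almost surely not aligned. Moreover, it
suffices to check~\eqref{e:typical} on a countable uniformly dense family of
functions~$h$, and for each of them it holds almost surely by the law of
large numbers.

Let $\nu_s$ be the distribution of the chirotope of a $P_s$-random sequence.
It is a Borel probability measure on a countable product of copies
of~$\{-1,1\}$. Two $n$-tuples in general position have the same order type
exactly when one of them can be reordered to have the chirotope of the other.
Since $\mu_s^n$ is invariant under reordering, the
probability~$\ell_{\mu_s}(\omega)$ is shared equally among the chirotopes of
order type~$\omega$. Thus $\nu_1$ and~$\nu_2$ agree on cylinder sets, and so
they are the same measure~$\nu$.

Choose a compact set $K_s\subseteq G_s$ with $P_s(K_s)>1/2$, and let $C_s$ be
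the set of chirotopes of its elements. Non-zero orientations are locally
constant, so the chirotope is a continuous function on~$K_s$. Hence $C_s$ is
compact, in particular measurable, and $\nu(C_s)\ge P_s(K_s)>1/2$. It follows
that $C_1$ and~$C_2$ intersect.
\end{proof}

\subsection{Rigidity for point sets}\label{s:dense}

\paragraph{Three directions.}
We first consider maps that preserve the order of the points in three fixed
directions. Define linear forms on~$\R^2$ by $\lambda_1(u,v)=u$,
$\lambda_2(u,v)=v$ and $\lambda_3(u,v)=u+v$.

\begin{lemma}\label{l:three}
Let $D$ be a dense subset of~$\R^2$ and let $\psi\colon D\to\R^2$ satisfy
\[
  \lambda_k(z)<\lambda_k(w)\ \Longrightarrow\
  \lambda_k(\psi(z))<\lambda_k(\psi(w))
  \qquad\text{for all } z,w\in D \text{ and } k\in\{1,2,3\}.
\]
Then there are $t>0$ and $c\in\R^2$ such that $\psi(z)=tz+c$ for all
$z\in D$.
\end{lemma}

\begin{proof}
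For $r\in\R$, set
\[
  F_k(r)=\inf\{\lambda_k(\psi(w)) : w\in D,\ \lambda_k(w)>r\}.
\]
By the hypothesis and the density of~$D$, the function~$F_k$ is finite and
non-decreasing, and $\lambda_k(\psi(w))$ tends to~$F_k(r)$ when
$\lambda_k(w)$ tends to~$r$ strictly from above. Given $(u,v)\in\R^2$, let
$w\in D$ tend to~$(u,v)$ inside the quadrant $(u,\infty)\times(v,\infty)$.
Since $\lambda_1+\lambda_2=\lambda_3$, we obtain
\[
  F_1(u)+F_2(v)=F_3(u+v).
\]
Setting $u=0$ or $v=0$ shows that $F=F_k-F_k(0)$ does not depend on~$k$, and
then that $F$ is additive. With $t=F(1)\ge0$, we thus have $F(r)=tr$ for
rational~$r$, and for all~$r$ by monotonicity.

Finally, for $z\in D$ and $\varepsilon>0$ we have
$F_k(\lambda_k(z)-\varepsilon)\le\lambda_k(\psi(z))\le F_k(\lambda_k(z))$.
Letting $\varepsilon\to0$ yields $\psi(z)=tz+(F_1(0),F_2(0))$. As $\psi$ is
not constant, $t>0$.
\end{proof}

\paragraph{Three pencils.}
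Orientations determine the order in which the points inside a triangle are
seen from each of its vertices. After taking logarithms, these three orders
become those of Lemma~\ref{l:three}.

\begin{proof}[Proof of Proposition~\ref{p:dense}]
Choose three points of~$X$ in an open disc in which $X$ is dense, and let $T$
be the open triangle they span. We identify each $x\in X$ with its vector
$(x_1,x_2,x_3)$ of barycentric coordinates relative to these three points. We
write~$x'$ for the vector of barycentric coordinates of~$\varphi(x)$ relative
to their three images. The two reference triangles have the same orientation,
so
\begin{equation}\label{e:sign}
  \sign\det(x',y',z')=\sign\det(x,y,z)\qquad\text{for all } x,y,z\in X.
\end{equation}
The chosen points are the standard basis vectors $e_1,e_2,e_3$ of~$\R^3$, and
$e_k'=e_k$. Let $Q=(0,\infty)^3$. The positive multiples of the points of
$X\cap T$ are dense in~$Q$.

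\medskip\noindent
\emph{Step 1: inside $T$, the map $\varphi$ is a power map.}
Let $x,y\in X\cap T$. Applying~\eqref{e:sign} to~$x$ and two basis vectors
shows that $x'\in Q$, and likewise $y'\in Q$. For $\{i,j,k\}=\{1,2,3\}$ we
have $\det(x,y,e_k)=\pm(x_iy_j-x_jy_i)$, with a sign that depends only on the
indices. So~\eqref{e:sign} also gives
\[
  x_i/x_j<y_i/y_j\ \Longrightarrow\ x'_i/x'_j<y'_i/y'_j .
\]
For $p\in Q$, put $L(p)=(\log(p_1/p_2),\log(p_2/p_3))$, so that
$\lambda_3(L(p))=\log(p_1/p_3)$. The map~$L$ restricts to a homeomorphism
from~$T$ onto~$\R^2$. Lemma~\ref{l:three} therefore applies to
$D=L(X\cap T)$ and $\psi\colon L(x)\mapsto L(x')$, and yields
$L(x')=tL(x)+c$ with $t>0$. In other words, for every $x\in X\cap T$ the
vector~$x'$ is a positive multiple of~$g(x)$, where $g\colon Q\to Q$ is
defined by
\[
  g(p)=M\,(p_1^t,p_2^t,p_3^t)^{\top}
  \qquad\text{with}\qquad M=\diag(\exp(c_1+c_2),\exp(c_2),1).
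\]

\medskip\noindent
\emph{Step 2: alignments.}
Let $x$ be any point of~$X$, not necessarily in~$T$. We have
\[
  \det(x,p,q)\cdot\det(x',g(p),g(q))\ge0\qquad\text{for all } p,q\in Q.
\]
Indeed, this holds for $p,q\in X\cap T$ by~\eqref{e:sign} and Step~1, hence
for their positive multiples, hence on all of~$Q$ by continuity. If
$p\notin\R x$, then the first factor changes sign when $q$ crosses the plane
spanned by~$x$ and~$p$. The second factor, being continuous, must vanish
there:
\begin{equation}\label{e:aligned}
  \det(x',g(p),g(q))=0\qquad\text{for all } p\in Q\setminus\R x
  \text{ and } q\in Q\cap(\R x+\R p).
\end{equation}

\medskip\noindent
\emph{Step 3: the exponent is $1$.}
Take $x\in X\cap T$, and apply~\eqref{e:aligned} to $p=(x_1,2x_2,3x_3)$ and
$q=4x-p=(3x_1,2x_2,x_3)$. Replacing~$x'$ by~$g(x)$ and dividing by
$(x_1x_2x_3)^t\det M$, we get
\[
  0=\det\begin{pmatrix}1&1&3^t\\1&2^t&2^t\\1&3^t&1\end{pmatrix}
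   =(3^t-1)(1+3^t-2\cdot2^t).
\]
As $t>0$, this means that $2^t=(1^t+3^t)/2$. The function $r\mapsto r^t$ is
strictly concave on $(0,\infty)$ for $0<t<1$ and strictly convex for $t>1$,
so $t=1$ and $g(p)=Mp$.

\medskip\noindent
\emph{Step 4: all points of $X$.}
Let $x\in X$ and $p\in Q\setminus\R x$. For small $\varepsilon>0$, the vector
$q=p+\varepsilon x$ lies in~$Q$, and~\eqref{e:aligned} reads
$\varepsilon\det(x',Mp,Mx)=0$. The linear form $w\mapsto\det(x',w,Mx)$ thus
vanishes on a non-empty open set, hence everywhere. So the non-zero
vectors~$x'$ and~$Mx$ are proportional. Barycentric coordinates are
homogeneous coordinates on~$\RP$, and therefore $\varphi$ agrees on~$X$ with
the projective transformation given by the invertible matrix~$M$.
\end{proof}

\section{The set of realizations}\label{s:converse}

Theorem~\ref{t:main} is now proved. Since a projective transformation can
change orientations, we conclude by recording which ones occur. Any
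projective transformation~$f$ is induced, in the coordinates~$\hat x$, by a
matrix~$A$ with $\det A>0$ (replace $A$ by~$-A$ if needed), unique up to a
positive factor. Let $\delta(x)$ be the last coordinate of~$A\hat x$. We say
that $f$ is \emph{admissible} for~$\mu$ if $\delta>0$ holds $\mu$-almost
everywhere.

\begin{coro}\label{c:iff}
For $\mu_1$ and~$\mu_2$ as in Theorem~\ref{t:main}, we have
$\ell_{\mu_1}=\ell_{\mu_2}$ if and only if $\mu_2\circ f=\mu_1$ for some
projective transformation~$f$ admissible for~$\mu_1$.
\end{coro}

\begin{proof}
A point~$x$ has its image in~$\R^2$ exactly when $\delta(x)\ne0$, and any
three such points satisfy
\[
  \chi(f(x),f(y),f(z))=\sign\bigl(\delta(x)\delta(y)\delta(z)\bigr)\,
  \chi(x,y,z).
\]
Thus an admissible~$f$ almost surely preserves the order type of a
$\mu_1$-random sample, which gives one implication. For the other, take $f$
and~$X$ from the proof of Theorem~\ref{t:main}. Then
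$\delta(x)\delta(y)\delta(z)>0$ for all distinct $x,y,z\in X$. Comparing
triples that share two points shows that $\delta$ has constant sign on~$X$,
and this sign must be positive. So $\delta\ge0$ on $\supp\mu_1$. The set
$\{\delta=0\}$ is empty or a line, hence $\mu_1$-negligible.
\end{proof}

\noindent
By Gram--Schmidt orthonormalization, $A$ is the product of an upper
triangular matrix with positive diagonal, which induces a direct affine map,
and a rotation of~$\R^3$. The restriction of~$f$ to $\{\delta>0\}$ is
therefore a spherical transform in the sense of~\cite[Section~3.1]{GHJSV},
and Corollary~\ref{c:iff} recovers the description of the realizations
indicated in that paper.

\end{document}
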